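# A short elementary proof of stable arithmetic regularity for functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Pillay proved that a stable function on an amenable group is almost constant on every translate of a unitary Bohr neighborhood of bounded complexity. Their proof uses continuous model theory, topological dynamics, ultraproducts and Kazhdan's theorem on approximate representations. We give a short direct proof whose only outside ingredients are Ramsey's theorem for graphs and the spectral theorem for positive trace-class operators. The proof gives explicit bounds, needs stability at only one scale, and allows the Bohr radius to be fixed at 1/2.

## 1. Introduction

A *measure* on a set will mean a finitely additive probability measure defined on all subsets. Every bounded function then has an integral, which is linear and positive. A group is *amenable* if it has a left-invariant measure.

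A function $F\colon X\times Y\to[-1,1]$ is *$(k,\gamma)$-stable* if there are no $a_1,\dots,a_k\in X$ and $b_1,\dots,b_k\in Y$ with
$$|F(a_i,b_j)-F(a_j,b_i)|\ge\gamma\qquad\text{for all } i<j.$$
This condition is unchanged when the two variables are exchanged. A function $f\colon G\to[-1,1]$ on a group is *$(k,\gamma)$-stable* if $(x,y)\mapsto f(xy)$ is. Given $\mathbf k\colon\mathbb R^+\to\mathbb Z^+$, we call $f$ *$\mathbf k$-stable* if it is $(\mathbf k(\gamma),\gamma)$-stable for every $\gamma>0$.

Let $\mu$ be a left-invariant measure on $G$. We say that $f$ is *$\zeta$-almost $\epsilon$-constant* on $B\subseteq G$ if there is $B'\subseteq B$ with $\mu(B')\ge\mu(B)-\zeta$ and $|f(x)-f(y)|<\epsilon$ for all $x,y\in B'$.

A *$(\delta,\mathrm U(n))$-Bohr neighborhood* is a set $\{g\in G:\|\tau(g)-I\|<\delta\}$, where $\tau\colon G\to\mathrm U(n)$ is a homomorphism and $\|\cdot\|$ is the operator norm. Such a set is invariant under conjugation, so its left and right translates coincide.

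**Theorem A** (Conant–Pillay [CP, Theorem 1.1]). *Fix $\epsilon>0$, $\zeta\colon\mathbb R^+\times\mathbb N\to\mathbb R^+$ and $\mathbf k\colon\mathbb R^+\to\mathbb Z^+$. Let $G$ be an amenable group with left-invariant measure $\mu$, and let $f\colon G\to[-1,1]$ be $\mathbf k$-stable. Then there is a $(\delta,\mathrm U(n))$-Bohr neighborhood $B$, with $\delta^{-1},n\le O_{\mathbf k,\zeta,\epsilon}(1)$, such that $f$ is $\zeta(\delta,n)$-almost $\epsilon$-constant on all translates of $B$.*

### Previous work

Arithmetic regularity for stable *sets* was proved by Terry and Wolf in finite abelian groups [TW1, TW2], and by Conant, Pillay and Terry in all finite groups [CPT]. Conant [C1] gave a finitary proof for all finite groups, with polynomial bounds.

For *functions*, the proof of Theorem A in [CP] is the only one I know of, and it gives no explicit bound. It has three stages:

1. Definability of types in continuous logic identifies the Ellis semigroup of a type space over an ultraproduct.
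2. The Ellis–Nerurkar theory of weakly almost periodic flows [EN] and the Peter–Weyl theorem produce a unitary representation of the ultraproduct.
3. This representation is transferred to the factors using work of Conant, Hrushovski and Pillay [CHP], which rests on Kazhdan's theorem [Ka]. The measure estimates are transferred using [CCP].

Later papers treat neighboring statements. Conant [C2] uses stable functions to prove Følner's theorem in any amenable group. Conant and Terry [CT1] simplify arithmetic regularity for sets of bounded VC-dimension in finite groups, where some translates may be irregular. In [CT2] they prove a finitary regularity lemma with efficient bounds for stable functions on a product of two finite sets. That result gives partitions rather than Bohr neighborhoods.

### What is new

We give a self-contained proof of the following statement.

**Theorem 1.** *Fix $\epsilon>0$, $k\in\mathbb Z^+$ and $\zeta\colon\mathbb N\to\mathbb R^+$. There is an integer $N=N(k,\epsilon,\zeta)$, given explicitly in Section 5, with the following property. Let $G$ be a group with left-invariant measure $\mu$, and let $f\colon G\to[-1,1]$ be $(k,\epsilon/14)$-stable. Then for some $n\le N$ there is a $(\tfrac12,\mathrm U(n))$-Bohr neighborhood $B$ such that $f$ is $\zeta(n)$-almost $\epsilon$-constant on all translates of $B$.*

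Theorem A follows with $\delta=\frac12$, by taking $k=\mathbf k(\epsilon/14)$ and the error function $n\mapsto\zeta(\frac12,n)$.

The main new step is the argument of Section 5. We take a sequence of Bohr neighborhoods $B_1,B_2,\dots$ consisting of increasingly accurate almost periods of $f$. If each $B_i$ fails, then some translate of it contains a pair $x_i,y_i$ on which $f$ differs by at least $\epsilon$. Translating this pair by a much more accurate almost period preserves the difference. Translating it by a typical, much less accurate one makes the difference small. Thus $f$ detects the order of the scales, which stability forbids.

### Credit for ideas

The idea of playing rapidly decreasing scales against stability comes from [TW2] and [C1]. Finding structured almost periods by combining a packing bound with Bogolyubov's lemma is the strategy of Alon, Fox and Zhao [AFZ]; see also [Si, CT1].

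Lemmas 2–4 are variants of known facts, and we prove them in full. Lemma 2 is the usual Ramsey argument for combinations of stable relations (cf. [TW1, C1]). Lemma 3 is a weak packing bound in the spirit of Haussler [Ha], proved by a finite form of Grothendieck's double-limit construction [Gr]. Lemma 4 is Bogolyubov's argument [Bo], with characters replaced by eigenspaces of a compact operator, as in the proof of the Peter–Weyl theorem and in [Go]. Related effective results for amenable groups are due to Björklund and Griesmer [BG].

## 2. Two consequences of stability

Fix $k\in\mathbb Z^+$ and $\gamma>0$, and put
$$K=4^k,\qquad q=\lceil 2/\gamma\rceil,\qquad P(\eta)=q^{\,2^{\lceil K/\eta\rceil}}\quad(\eta>0).$$
In this section $F\colon X\times Y\to[-1,1]$ is $(k,\gamma)$-stable. Given pairs $a_i,a_i'\in X$, we write
$$\Delta_i(y)=|F(a_i,y)-F(a_i',y)|.$$

**Lemma 2.** *There are no $a_i,a_i'\in X$ and $b_i\in Y$ $(1\le i\le K)$ such that $\Delta_i(b_j)-\Delta_j(b_i)\ge2\gamma$ for all $i<j$.*

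*Proof.* Suppose there are. For $i<j$, the triangle inequality gives
$$|F(a_i,b_j)-F(a_j,b_i)|+|F(a_i',b_j)-F(a_j',b_i)|\ge2\gamma .$$
Color $\{i,j\}$ red if the first term is at least $\gamma$, and blue otherwise. In the blue case the second term is at least $\gamma$. By Ramsey's theorem, every 2-coloring of the pairs from a set of size $4^k$ has a monochromatic subset of size $k$. In either color, such a subset contradicts stability. ∎

**Lemma 3.** *Let $\sigma$ be a measure on $Y$ and let $\eta>0$. Then $X$ can be partitioned into at most $P(\eta)$ classes so that any $a,a'$ in the same class satisfy*
$$\sigma\{y:|F(a,y)-F(a',y)|>3\gamma\}\le\eta .$$

*Proof.* Suppose there is no such partition. Put $M=\lceil K/\eta\rceil$, split $[-1,1]$ into $q$ intervals of length at most $\gamma$, and fix a point $y_W\in W$ for every nonempty $W\subseteq Y$.

For $i=1,\dots,M$ in turn, we choose $a_i,a_i'\in X$ such that:

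- (i) the set $D_i=\{y:\Delta_i(y)>3\gamma\}$ has $\sigma(D_i)>\eta$;
- (ii) $\Delta_i(y_W)\le\gamma$ for every nonempty $W$ that is the intersection of a subfamily of $D_1,\dots,D_{i-1}$. The empty subfamily gives $W=Y$.

At step $i$, condition (ii) involves at most $2^M$ points $y_W$. Classify each $a\in X$ by recording, for each of these points, which interval contains $F(a,y_W)$. This gives at most $q^{2^M}=P(\eta)$ classes. By our assumption, some class contains a pair $a_i,a_i'$ satisfying (i). The pair satisfies (ii) because it lies in one class.

Now $\int\sum_{i=1}^M 1_{D_i}\,d\sigma>M\eta\ge K$. Hence some point lies in $K$ of the sets, say $D_{i_1},\dots,D_{i_K}$ with $i_1<\dots<i_K$. For $1\le s\le K$ the set $W_s=\bigcap_{r<s}D_{i_r}$ is therefore nonempty. Put $b_s=y_{W_s}$.

For $r<s$ we have $\Delta_{i_r}(b_s)>3\gamma$ because $b_s\in D_{i_r}$, and $\Delta_{i_s}(b_r)\le\gamma$ by (ii). This contradicts Lemma 2. ∎

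## 3. Bogolyubov's lemma

**Lemma 4.** *Let $\mu$ be a left-invariant measure on $G$, let $A\subseteq G$ have $\mu(A)=\alpha>0$, and let $n\ge3/\alpha^2$ be an integer. There is a homomorphism $\tau\colon G\to\mathrm U(n)$ such that $\|\tau(t)-I\|<1$ implies $t\in AA^{-1}AA^{-1}$.*

*Proof.* Give the bounded functions $G\to\mathbb C$ the form $\langle u,w\rangle=\int u\overline w\,d\mu$. Factoring out the null vectors and completing gives a Hilbert space $H$. The group acts unitarily on $H$ by $(gu)(x)=u(g^{-1}x)$. Let $v=1_A$, so that $gv=1_{gA}$ and $\|v\|^2=\alpha$. Define a bounded positive operator $T$ on $H$ by
$$\langle Tu,w\rangle=\int\langle u,gv\rangle\langle gv,w\rangle\,d\mu(g).$$
Left invariance gives $\langle Thu,hw\rangle=\langle Tu,w\rangle$ for $h\in G$, so $T$ commutes with the action.

For orthonormal $e_1,\dots,e_d$, Bessel's inequality gives
$$\sum_{j=1}^d\langle Te_j,e_j\rangle=\int\sum_{j=1}^d|\langle e_j,gv\rangle|^2\,d\mu(g)\le\alpha .$$
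So $T$ has trace at most $\alpha$. By the spectral theorem, $H$ is the orthogonal sum of the eigenspaces $H_\lambda$ of $T$, where $\lambda\ge0$. Each $H_\lambda$ is $G$-invariant. By the trace bound, the space
$$V=\bigoplus_{\lambda\ge\alpha^3/3}H_\lambda$$
has dimension at most $3/\alpha^2$. Let $\tau$ be the representation of $G$ on $V$, with trivial summands added to make the dimension exactly $n$.

Write $v=\sum_\lambda v_\lambda$ with $v_\lambda\in H_\lambda$. Let $\Lambda$ be the largest eigenvalue, and let $e\in H_\Lambda$ be a unit vector. Since $1_G$ is a unit vector and $\langle e,gv\rangle=\langle e,gv_\Lambda\rangle$, we have
$$\alpha^2=\langle T1_G,1_G\rangle\le\Lambda=\int|\langle e,gv_\Lambda\rangle|^2\,d\mu(g)\le\|v_\Lambda\|^2 .$$
In particular, $H_\Lambda\subseteq V$ and $\Lambda\|v_\Lambda\|^2\ge\alpha^4$.

Now suppose $\|\tau(t)-I\|<1$. For $\lambda\ge\alpha^3/3$,
$$\operatorname{Re}\langle v_\lambda,tv_\lambda\rangle=\|v_\lambda\|^2-\tfrac12\|v_\lambda-tv_\lambda\|^2\ge\tfrac12\|v_\lambda\|^2 .$$
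For the other $\lambda$ we use $|\langle v_\lambda,tv_\lambda\rangle|\le\|v_\lambda\|^2$. Therefore
$$\int\mu(A\cap gA)\,\mu(gA\cap tA)\,d\mu(g)=\langle Tv,tv\rangle=\sum_\lambda\lambda\operatorname{Re}\langle v_\lambda,tv_\lambda\rangle\ge\frac{\alpha^4}2-\frac{\alpha^3}3\cdot\alpha>0 .$$
So for some $g$, both $A\cap gA$ and $gA\cap tA$ are nonempty. Then $g$ and $g^{-1}t$ both lie in $AA^{-1}$, and their product is $t$. ∎

## 4. Almost periods

From now on, $\mu$ is a left-invariant measure on $G$ and $f\colon G\to[-1,1]$ is $(k,\gamma)$-stable. We also use the measure $\nu(E)=\mu(E^{-1})$, which is right-invariant. Define two kinds of exceptional set:
$$L(t)=\{x\in G:|f(tx)-f(x)|>3\gamma\},$$
$$R(x,y)=\{t\in G:|f(tx)-f(ty)|>6\gamma\}.$$

**Lemma 5.** *Let $\eta>0$ and $p=P(\eta)$.*

*(a) There is $S\subseteq G$ with $\nu(S)\ge1/p$ such that $\mu(L(t))\le\eta$ for all $t\in S$.*

*(b) There is a $(\frac12,\mathrm U(3p^2))$-Bohr neighborhood $B$ such that $\nu(R(x,y))\le2\eta$ whenever $x$ and $y$ lie in a common translate of $B$.*

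*Proof.* (a) Apply Lemma 3 to $F(a,x)=f(ax)$ and $\sigma=\mu$. Some class $C$ has $\nu(C)\ge1/p$. Fix $c\in C$ and put $S=Cc^{-1}$, so that $\nu(S)=\nu(C)$. For $t=ac^{-1}$ with $a\in C$,
$$L(t)=c\cdot\{x:|f(ax)-f(cx)|>3\gamma\}.$$
This set has $\mu$-measure at most $\eta$, by left invariance.

(b) Call a pair $(x,y)$ *close* if $\nu\{t:|f(tx)-f(ty)|>3\gamma\}\le\eta$. Apply Lemma 3 to $F(a,t)=f(ta)$ and $\sigma=\nu$. This gives a class $C$ with $\nu(C)\ge1/p$ in which every pair is close.

If $(a,b)$ is close, then so is $(ga,gb)$, by right invariance of $\nu$. Hence $(x,y)$ is close whenever $x^{-1}y\in C^{-1}C$. Indeed, if $x^{-1}y=a^{-1}b$, then $(x,y)=(ga,gb)$ for $g=xa^{-1}$.

Apply Lemma 4 with $n=3p^2$ to $A=C^{-1}$, which has $\mu(A)=\nu(C)\ge1/p$. With the resulting $\tau$, put $B=\{g:\|\tau(g)-I\|<\frac12\}$. If $x,y$ lie in a common translate of $B$, then
$$\|\tau(x^{-1}y)-I\|=\|\tau(y)-\tau(x)\|<1,$$
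so $x^{-1}y\in(C^{-1}C)^2$. Thus there is $z\in G$ such that $(x,z)$ and $(z,y)$ are both close. The triangle inequality gives $\nu(R(x,y))\le2\eta$. ∎

## 5. Proof of Theorem 1

Take $\gamma=\epsilon/14$, with $K$ and $P$ as in Section 2. Put $\eta_1=1$ and define recursively
$$p_i=P(\eta_i),\qquad n_i=3p_i^2,\qquad \eta_{i+1}=\frac1{2K}\min\Big\{\eta_i,\ \zeta(n_i),\ \frac1{p_i}\Big\}.$$
The $\eta_i$ decrease, so the $n_i$ are nondecreasing. Set $N=n_K$. This number depends only on $k$, $\epsilon$ and $\zeta$.

For $1\le i\le K$, let $S_i$ and $B_i$ be given by Lemma 5 with $\eta=\eta_i$. Then $B_i$ is a $(\frac12,\mathrm U(n_i))$-Bohr neighborhood. We claim that one of $B_1,\dots,B_K$ satisfies the theorem.

Suppose not. Then each $B_i$ has a translate $g_iB_i$ on which $f$ is not $\zeta(n_i)$-almost $\epsilon$-constant. Consequently:

> $(*)$ For every $Z\subseteq G$ with $\mu(Z)\le\zeta(n_i)$, there are $x,y\in g_iB_i\setminus Z$ with $|f(x)-f(y)|\ge14\gamma$.

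We choose $x_i,y_i\in g_iB_i$ and $t_i\in S_i$ in the order $i=K,K-1,\dots,1$. Suppose the choices have been made for all $j>i$. Put
$$Z_i=\bigcup_{j>i}L(t_j),\qquad Z_i'=\bigcup_{j>i}R(x_j,y_j).$$
Both sets are empty when $i=K$. Each union has fewer than $K$ terms, so Lemma 5 gives
$$\mu(Z_i)<K\eta_{i+1}\le\zeta(n_i),\qquad \nu(Z_i')<2K\eta_{i+1}\le\frac1{p_i}\le\nu(S_i).$$
By the first estimate and $(*)$, we can choose $x_i,y_i\in g_iB_i\setminus Z_i$ with $|f(x_i)-f(y_i)|\ge14\gamma$. By the second, we can choose $t_i\in S_i\setminus Z_i'$.

Now let $i<j$. Since $x_i,y_i\notin L(t_j)$,
$$|f(t_jx_i)-f(t_jy_i)|\ge14\gamma-3\gamma-3\gamma=8\gamma .$$
Since $t_i\notin R(x_j,y_j)$,
$$|f(t_ix_j)-f(t_iy_j)|\le6\gamma .$$
This contradicts Lemma 2, applied to $F(a,t)=f(ta)$ with $(a_i,a_i',b_i)=(x_i,y_i,t_i)$. Theorem 1 follows, and with it Theorem A. ∎

## 6. Remarks

**Finite additivity.** Fubini's theorem can fail for finitely additive measures. We never need it. Choosing from the finest scale to the coarsest means that each new point only has to avoid finitely many small sets that are already fixed. The proof is therefore the same for finite and infinite groups, and it applies to every left-invariant measure.

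**The bound.** Suppose $1/\zeta(n)\le C^{n^2}$ for some $C\ge2$, as for the error functions of the form $c_1c_2^{n^2}$ used in applications in [CP]. Then each step of the recursion costs a bounded number of exponentials. So $N$ is at most a tower of $O(4^k)$ twos topped by $C+1/\epsilon$. We have not tried to optimize this bound or the constant 14.
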